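\documentclass[11pt,a4paper,fleqn,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[top=1.2in,bottom=1.2in,left=1.0in,right=1.0in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\S{\Sigma}
\def\O{\Omega}
\def\n{\nabla}
\def\p{\partial}
\def\s{\sigma}
\def\ov{\overline}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\<{\langle}
\def\>{\rangle}
\def\RR{\mathbb{R}}
\def\SS{\mathbb{S}}
\def\BB{\mathbb{B}}
\def\K{\mathcal{K}}
\def\D{\mathcal{D}}
\def\J{\mathcal{J}}
\def\A{\mathcal{A}}
\def\N{\mathcal{N}}
\def\X{\mathcal{X}}
\def\Vol{\mathrm{Vol}}

\begin{document}
\title{The capillary Minkowski problem in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

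\begin{abstract}
We solve the Minkowski problem for convex capillary hypersurfaces in a Euclidean ball, where the Gauss image is itself unknown. For any contact angle in $(0,\pi/2]$, every positive H\"older function on the unit sphere is the Gauss curvature, as a function of the normal, of at least two strictly convex capillary hypersurfaces. No balance condition and no symmetry is needed. The same holds for curvature prescribed as a function of position, also in geodesic balls of space forms. For functions depending arbitrarily on position and normal, the problem is always solvable if and only if the hypersurface has even dimension.
\end{abstract}
\maketitle

\section{Introduction}

The Minkowski problem concerns the recovery of a closed convex hypersurface from its Gauss curvature, given as a function of the normal. Its smooth theory is due to Nirenberg \cite{Nir}, Pogorelov \cite{Pog} and Cheng and Yau \cite{CY}, and the sharp regularity for H\"older data to Caffarelli \cite{Caf90}. The problem also has a dynamical side. X.-J. Wang \cite{Wang96} used a logarithmic Gauss curvature flow in a min--max construction of convex hypersurfaces with prescribed curvature. Chou and Wang \cite{CW00} solved the Minkowski problem by following such a flow from a critical dilation of the initial body. For closed hypersurfaces of $\SS^{n+1}$, Guang, Li and Wang \cite{GLW} obtained at least two solutions by combining a min--max principle with a Gauss curvature flow.

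The capillary Minkowski problem was posed by Mei, Wang and Weng \cite{MWW-AIM} for hypersurfaces in a half-space. For contact angles $\theta\leq\pi/2$, they proved that it is solvable exactly when the data satisfy $n$ balance conditions. Recently, for acute angles, Mei and Weng \cite{MW} recovered this theorem from a capillary logarithmic Gauss curvature flow. The $L_p$, Christoffel--Minkowski and anisotropic versions, and the capillary Gauss curvature flow, have also been developed in the half-space; see for instance \cite{MWW-Lp,MWW-CM,DGLL,MWW-GCF}. The other basic container of capillarity theory is the ball. There, convex capillary hypersurfaces have been studied through curvature flows and quermassintegral inequalities \cite{LS,SWX,WX,PS}, but to our knowledge no existence theorem for the Minkowski problem was available.

In this paper, we solve the Minkowski problem in the ball for all positive H\"older data. The answer differs from the one in the half-space: there is no obstruction, and the solution is never unique. We also determine the dimensions in which an arbitrary function of position and normal can be prescribed.

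The curvature of the wall causes two difficulties. First, the contact angle no longer determines the Gauss image, so the Robin problem on a fixed spherical cap is replaced by a free boundary problem. Second, for constant data the spherical caps form a family of solutions parametrized by $\SS^n$. Thus one cannot continue a nondegenerate solution, and for odd $n$ the Euler characteristic of this family vanishes.

We now fix the notation. Let $n\geq2$, $\theta\in(0,\pi/2]$ and $\alpha\in(0,1)$, and let $\BB$ be the open unit ball of $\RR^{n+1}$. A \textit{capillary hypersurface} with contact angle $\theta$ is a compact embedded $C^2$ hypersurface $\S$ with $\mathrm{int}(\S)\subset\BB$ and $\emptyset\neq\p\S\subset\p\BB$, whose position vector $X$ and unit normal $\nu$ satisfy $\<X,\nu\>=-\cos\theta$ along $\p\S$. It is \textit{strictly convex} if, together with a part of $\p\BB$, it bounds a convex body $\wh\S$ with outer normal $\nu$, and its principal curvatures are positive up to the boundary. Writing $K$ for the Gauss curvature, we look for such a hypersurface with
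\begin{equation}\label{problem}
\begin{cases}
K=f(X,\nu) &\text{in }\S,\\
\<X,\nu\>=-\cos\theta &\text{on }\p\S.
\end{cases}
\end{equation}
The Minkowski problem is the case $f=f(\nu)$. Let $\s$ denote the round metric of $\SS^n$, and also its measure. In terms of the support function $h$, the task is then to find a domain $\O\subset\SS^n$ carrying a solution of the overdetermined problem
\begin{equation*}
\begin{cases}
\det(\n^2h+h\s)=f^{-1},\quad \n^2h+h\s>0 &\text{in }\O,\\
h=-\cos\theta,\quad |\n h|=\sin\theta &\text{on }\p\O.
\end{cases}
\end{equation*}

Our main theorem reads as follows.

\begin{thm}\label{main}
Let $\theta\in(0,\pi/2]$ and let $f\in C^\alpha(\SS^n)$ be positive. Then there are at least two strictly convex capillary hypersurfaces in $\ov\BB$ with contact angle $\theta$ and Gauss curvature $K=f(\nu)$. They are of class $C^{2,\alpha}$ up to the boundary, and smooth up to the boundary if $f$ is smooth.

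The same conclusion holds for \eqref{problem} whenever
\begin{equation}\label{product}
f(X,\nu)=f_1(X)\,f_2(\nu,\<X,\nu\>)
\end{equation}
with positive functions $f_1\in C^\alpha(\ov\BB)$ and $f_2\in C^\alpha(\SS^n\times[-1,1])$.
\end{thm}

The class \eqref{product} is preserved by the projective models of the space forms. This has the following consequence.

\begin{cor}
Let $B$ be a geodesic ball in $\mathbb H^{n+1}$, or a geodesic ball of radius less than $\pi/2$ in $\SS^{n+1}$. For every $\theta\in(0,\pi/2]$ and every positive $f\in C^\alpha(\ov B)$, there are at least two strictly convex $C^{2,\alpha}$ hypersurfaces in $\ov B$ which meet $\p B$ at the angle $\theta$ and have Gauss--Kronecker curvature $f(X)$.
\end{cor}

\begin{proof}
Let $\varkappa=\pm1$ be the ambient curvature. Central projection identifies $B$ with a Euclidean ball $\{|x|<R\}$ and preserves strict convexity. With $h=\<X,\nu\>$ computed in the Euclidean metric, the curvature and the contact angle in the space form are given by
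\begin{equation*}
K_\varkappa=K\left(\frac{1+\varkappa|X|^2}{1+\varkappa h^2}\right)^{\frac{n+2}2},\qquad
\cos\theta=-\frac hR\left(\frac{1+\varkappa R^2}{1+\varkappa h^2}\right)^{\frac12}.
\end{equation*}
So the angle $\theta$ corresponds to a constant boundary value $h\in(-R,0]$, and after a dilation the equation $K_\varkappa=f(X)$ has the form \eqref{product}.
\end{proof}

For general $f$ the problem has no variational structure, and the answer depends on the parity of $n$.

\begin{thm}\label{parity}
Let $\theta\in(0,\pi/2]$.
\begin{enumerate}
\item If $n$ is even, then \eqref{problem} has a strictly convex $C^{2,\alpha}$ solution for every positive $f\in C^\alpha(\ov\BB\times\SS^n)$. It is smooth if $f$ is smooth.
\item If $n$ is odd, $\mathsf J$ is the complex structure of $\RR^{n+1}$ and $0<\varepsilon<1$, then \eqref{problem} has no strictly convex solution for $f=1+\varepsilon\<\mathsf JX,\nu\>$.
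\end{enumerate}
\end{thm}

In particular, in the unit ball of $\RR^3$ every positive smooth function of position and normal is the Gauss curvature of a convex capillary disk. Finally, Theorem \ref{main} has a counterpart for measures.

\begin{thm}\label{measure}
Let $\theta\in(0,\pi/2]$ and let $\mu$ be a nonzero finite Borel measure on $\SS^n$. There is a convex body $P\subsetneq\ov\BB$ with nonempty interior such that the surface area measure $S_P$ of its free part $\p P\cap\BB$ satisfies
\begin{equation*}
\mu|_{\{h_P<-\cos\theta\}}\leq S_P\leq\mu|_{\{h_P\leq-\cos\theta\}}.
\end{equation*}
\end{thm}

Obtuse angles and containers other than balls are not treated here.

\medskip

Let us describe the proofs and the origin of their ingredients. We work in the compact space of all convex subsets of $\ov\BB$ and impose no boundary condition. For data of the form \eqref{product}, we add to the weighted volume of a body a weighted measure of the hyperplanes that separate it from the ball of radius $\cos\theta$. Both equations in \eqref{problem} arise from the first variation of this functional. In place of a flow, we build a continuous map which increases the functional, by composing local Wulff shape deformations in the manner of nonsmooth critical point theory \cite{CDM}. Under iteration, small bodies stay small and large bodies stay large. As with the critical dilation in \cite{CW00,MW}, the orbits in between accumulate at solutions. A homotopy argument gives the second solution. The closest analogue of this result is the theorem of \cite{GLW} for closed hypersurfaces.

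For general $f$, we apply the Lefschetz fixed point theorem to a similar map. That an Euler characteristic counts convex hypersurfaces of prescribed curvature is known in the closed case from Rosenberg and Smith \cite{RS}.

For regularity, we show that a weak solution is the graph of an optimal transport potential between two convex domains, each cut out by the potential or by its Legendre transform. The boundary estimates of Caffarelli \cite{Caf92} and of Collins and Tong \cite{CT} then improve the solution and its free boundary in turn. Monge--Amp\`ere free boundary problems with a prescribed gradient image were treated by optimal transport in \cite{CF}; in our problem neither domain is given.

\bigskip

\noindent\textit{Organization of the paper.}
Section \ref{sec:pre} introduces weak solutions and computes a first variation. Section \ref{sec:reg} shows that weak solutions are classical. Theorems \ref{main} and \ref{measure} are proved in Section \ref{sec:critical}, and Theorem \ref{parity} in Section \ref{sec:general}.

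\section{Preliminaries}\label{sec:pre}

This section contains the convex geometry shared by the two existence proofs; we refer to \cite{Sch} for standard facts. We write $c\coloneqq\cos\theta\in[0,1)$. The function $f$ is positive and continuous on $\ov\BB\times\SS^n$, and $g$ is an auxiliary positive continuous weight on $\ov\BB$. We shall take $g=f_1$ in Section \ref{sec:critical} and $g=1$ in Section \ref{sec:general}. The symbol $|\cdot|$, applied to a set, denotes $n$-dimensional Hausdorff measure, and $a^\pm\coloneqq\max\{\pm a,0\}$.

\subsection{Weak solutions}

Let $\K$ be the space of nonempty compact convex subsets of $\ov\BB$. It is compact in the Hausdorff distance $d_H$. Let $\K_0\subset\K$ be the open subset of bodies with nonempty interior. For $P\in\K$, the support function $h_P$ is convex and $1$-homogeneous on $\RR^{n+1}$. For almost every $\xi\in\SS^n$, the point $X_P(\xi)\coloneqq Dh_P(\xi)$ is the only point of $P$ with outer normal $\xi$. If $P_j\to P$, then $X_{P_j}\to X_P$ almost everywhere. Set
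\begin{equation*}
\O_P\coloneqq\{\xi\in\SS^n:h_P(\xi)<-c\},\qquad Z_P\coloneqq\{\xi\in\SS^n:h_P(\xi)=-c\}.
\end{equation*}
Since $c\geq0$, the function $h_P+c|\cdot|$ is convex. Hence $\O_P$ and $\O_P\cup Z_P$ generate convex cones. If $\O_P\neq\emptyset$, then $Z_P=\p\O_P$, which is a null set.

Let $x_P$ be the point of $P$ nearest to the origin, and put $s(P)\coloneqq|x_P|$. If $s(P)>0$, then the minimum of $h_P$ on $\SS^n$ equals $-s(P)$ and is attained at $-x_P/s(P)$. Thus $\O_P\neq\emptyset$ exactly when $s(P)>c$.

The boundary of $P\in\K_0$ splits into the free part and the wetting part,
\begin{equation*}
\S_P\coloneqq\p P\cap\BB,\qquad W_P\coloneqq P\cap\p\BB.
\end{equation*}
The outer normal $\nu$ is unique at almost every boundary point. We have $h_P(\nu)<1$ on $\S_P$, while $\nu=x$ and $h_P(\nu)=1$ almost everywhere on $W_P$. By the divergence theorem,
\begin{equation}\label{div}
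(n+1)\Vol(P)=|W_P|+\int_{\S_P}h_P(\nu)\,d\mathcal H^n,\qquad
\int_{\S_P}\nu\,d\mathcal H^n=-\int_{W_P}x\,d\mathcal H^n.
\end{equation}
We define a measure and a density on $\SS^n$ by
\begin{equation*}
S_P(\omega)\coloneqq\int_{\S_P\cap\nu^{-1}(\omega)}g\,d\mathcal H^n,\qquad
m_P(\xi)\coloneqq\frac{g(X_P(\xi))}{f(X_P(\xi),\xi)}.
\end{equation*}
The density $m_P$ lies between two positive constants that do not depend on $P$.

A body $P\in\K_0$ with $P\neq\ov\BB$ is called a \textit{weak solution} if
\begin{align}
S_P&\geq m_P\,\s|_{\O_P},\label{lower}\\
S_P&\leq m_P\,\s|_{\O_P\cup Z_P}.\label{upper}
\end{align}
It will be important to study these two inequalities separately.

\begin{lem}\label{lem-structure}
If $P\in\K_0\setminus\{\ov\BB\}$ satisfies \eqref{upper}, then $\O_P\neq\emptyset$ and
\begin{equation}\label{structure}
P=\ov\BB\cap\wt P,\qquad\text{where }\ \wt P\coloneqq\{x:\<x,\xi\>\leq h_P(\xi)\text{ for all }\xi\in\O_P\}.
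\end{equation}
In particular, a weak solution satisfies $S_P=m_P\,\s|_{\O_P}$.
\end{lem}

\begin{proof}
The set $\S_P$ is nonempty and relatively open in $\p P$, so $S_P\neq0$. Suppose that $\O_P=\emptyset$. By \eqref{upper}, $S_P$ is absolutely continuous and concentrated on $Z_P$. Since $Z_P$ generates a convex cone, its boundary is null, so $S_P(\mathrm{int}\,Z_P)>0$. On the cone over $\mathrm{int}\,Z_P$ we have $h_P=-c|\cdot|$. For $c>0$ this contradicts the convexity of $h_P$. For $c=0$ it shows that the origin is the only point of $P$ with a normal in $\mathrm{int}\,Z_P$, so that $S_P(\mathrm{int}\,Z_P)=0$. Hence $\O_P\neq\emptyset$.

Clearly $Q\coloneqq\ov\BB\cap\wt P$ contains $P$. If $Q\neq P$, then $\p P\cap\mathrm{int}\,Q$ is a nonempty relatively open subset of $\S_P$. No point of this set has a normal in $\ov{\O_P}$, because such a point would lie on $\p\wt P$. This contradicts \eqref{upper}.
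\end{proof}

\begin{lem}\label{lem-collapse}
Let $P_j\in\K_0$ satisfy \eqref{lower} with constants $c_j\to c$, and let $P_j\to P$ in $\K$. If $\O_P\neq\emptyset$, then $P\in\K_0$.
\end{lem}

\begin{proof}
Take a closed ball $\omega\subset\O_P$. For large $j$ we have $h_{P_j}<-c_j$ on $\omega$. By \eqref{lower}, the usual surface area measure of $P_j$ is then at least $C^{-1}\s|_\omega$. Surface area measures are weakly continuous on $\K$, so the same is true of $P$. However, the surface area measure of a convex set without interior is supported in at most two points.
\end{proof}

\subsection{The first variation}

For $P\in\K_0$ and $\psi\in C(\SS^n)$ with $\max|\psi|$ less than the inradius of $P$, put
\begin{equation*}
P[\psi]\coloneqq\{x\in\ov\BB:\<x,\xi\>\leq h_P(\xi)+\psi(\xi)\text{ for all }\xi\in\SS^n\}.
\end{equation*}
This is the Wulff shape of $\min\{h_P+\psi,1\}$. It belongs to $\K_0$ and depends continuously on $(P,\psi)$. Moreover $P[0]=P$ and
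\begin{equation}\label{wulff}
h_{P[\psi]}\leq h_P+\psi,\qquad P[\psi]\supset P\ \text{ if }\psi\geq0,\qquad P[\psi]\subset P\ \text{ if }\psi\leq0.
\end{equation}
We introduce the weighted volume $V(P)\coloneqq\int_Pg\,dx$ and the two expressions
\begin{align*}
\D_0(P,\psi)&\coloneqq\int_{\S_P}g\,\psi(\nu)\,d\mathcal H^n-\int_{W_P}g\,\psi^-(\nu)\,d\mathcal H^n,\\
\D(P,\psi)&\coloneqq\D_0(P,\psi)-\int_{\O_P}\psi\,m_P\,d\s-\int_{Z_P}\psi^+m_P\,d\s.
\end{align*}
Both are concave and positively $1$-homogeneous in $\psi$. The next lemma is a version of Aleksandrov's variational formula which respects the wall and is stable under perturbation of the body. The use of radial functions in its proof follows \cite{HLYZ}.

\begin{lem}\label{lem-variation}
Let $P_j\to P$ in $\K_0$, let $\psi_j\to\psi$ uniformly, and let $t_j\to0^+$. Then
\begin{equation}\label{var-vol}
\liminf_{j\to\infty}\frac{V(P_j[t_j\psi_j])-V(P_j)}{t_j}\geq\D_0(P,\psi),
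\end{equation}
and
\begin{equation}\label{lsc}
\liminf_{j\to\infty}\D(P_j,\psi)\geq\D(P,\psi).
\end{equation}
Inequality \eqref{lsc} remains true if $\D(P_j,\psi)$ is formed with constants $c_j\to c$.
\end{lem}

\begin{proof}
Fix $z\in\mathrm{int}\,P$, and put $k\coloneqq h_P-\<z,\cdot\>$ and $k_j\coloneqq h_{P_j}-\<z,\cdot\>$. For large $j$, these functions have a common positive lower bound on $\SS^n$. Let $\rho$, $\rho_j$, $\rho_j'$ and $\rho_\BB$ be the radial functions, with respect to $z$, of $P$, of $P_j$, of the Wulff shape of $h_{P_j}+t_j\psi_j$, and of $\ov\BB$. For $v\in\SS^n$,
\begin{equation*}
\frac1{\rho_j(v)}=\max_{\xi\in\SS^n}\frac{\<v,\xi\>}{k_j(\xi)},\qquad
\frac1{\rho_j'(v)}=\max_{\xi\in\SS^n}\frac{\<v,\xi\>}{k_j(\xi)+t_j\psi_j(\xi)}.
\end{equation*}
If $\xi_j$ and $\xi_j'$ are maximizers of these two quotients, then
\begin{equation}\label{squeeze}
t_j\frac{\psi_j(\xi_j')}{k_j(\xi_j')}\leq\frac{\rho_j'(v)}{\rho_j(v)}-1\leq t_j\frac{\psi_j(\xi_j)}{k_j(\xi_j)}.
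\end{equation}
For almost every $v$, the point $x=z+\rho(v)v\in\p P$ has a unique normal $\nu$. This normal is the only maximizer of $\<v,\xi\>/k(\xi)$, so both $\xi_j$ and $\xi_j'$ tend to $\nu$. By \eqref{squeeze}, the functions $(\rho_j'-\rho_j)/t_j$ are uniformly bounded and converge almost everywhere to $\rho\,\psi(\nu)/k(\nu)$.

The radial function of $P_j[t_j\psi_j]$ is $\rho_j''\coloneqq\min\{\rho_j',\rho_\BB\}$. If $x\in\S_P$, then $\rho_j''(v)=\rho_j'(v)$ for large $j$. If $x\in W_P$, then $\rho_j''-\rho_j\geq\min\{\rho_j'-\rho_j,0\}$, because $\rho_\BB\geq\rho_j$. Define $\Theta(x,a)\coloneqq a$ for $|x|<1$ and $\Theta(x,a)\coloneqq-a^-$ for $|x|=1$. Since
\begin{equation*}
V(P_j[t_j\psi_j])-V(P_j)=\int_{\SS^n}\int_{\rho_j(v)}^{\rho_j''(v)}g(z+rv)\,r^n\,dr\,d\s(v),
\end{equation*}
Fatou's lemma bounds the left-hand side of \eqref{var-vol} from below by
\begin{equation}\label{radial}
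\int_{\SS^n}g(x)\,\Theta(x,\psi(\nu))\,\frac{\rho^{n+1}}{k(\nu)}\,d\s(v).
\end{equation}
The area element of $\p P$ is $\rho^{n+1}k(\nu)^{-1}d\s$. Hence \eqref{radial} equals $\D_0(P,\psi)$, and \eqref{var-vol} follows.

The function $\Theta$ is lower semicontinuous. Writing $\D_0(P_j,\psi)$ in the form \eqref{radial} and using $\xi_j\to\nu$, we obtain $\liminf\D_0(P_j,\psi)\geq\D_0(P,\psi)$. In the remaining terms of $\D(P_j,\psi)$, the integrand at a fixed $\xi$ is eventually $-\psi m_{P_j}$ if $h_P(\xi)<-c$, and eventually zero if $h_P(\xi)>-c$. It is always at least $-\psi^+m_{P_j}$. Since $m_{P_j}\to m_P$ almost everywhere, Fatou's lemma gives \eqref{lsc}.
\end{proof}

\begin{lem}\label{lem-direction}
Let $P\in\K_0$.
\begin{enumerate}
\item If \eqref{lower} fails, then $\D(P,\psi)>0$ for some continuous $\psi\leq0$.
\item If \eqref{upper} fails, then $\D(P,\psi)>0$ for some continuous $\psi\geq0$.
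\item If $P$ is a weak solution, then $\D(P,\psi)\leq0$ for every continuous $\psi$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S_P'$ be the image of $g\,\mathcal H^n|_{W_P}$ under $\nu$. If $\D(P,\psi)\leq0$ for all $\psi\leq0$, then $m_P\s|_{\O_P}\leq S_P+S_P'$. The measure $S_P'$ is concentrated on $\{h_P=1\}$, which does not meet $\O_P$. This proves (1). For $\psi\geq0$ we have
$\D(P,\psi)=\int\psi\,dS_P-\int_{\O_P\cup Z_P}\psi\,m_P\,d\s$, which proves (2). For a weak solution, Lemma \ref{lem-structure} gives $\D(P,\psi)=-\int\psi^-dS_P'\leq0$.
\end{proof}

\section{Regularity of weak solutions}\label{sec:reg}

Weak solutions are defined without reference to the contact angle along the wall. Here we show that they are nevertheless classical solutions of \eqref{problem}. We need two results on optimal transport.

\begin{thm}\label{thm-OT}
Let $U,U^*\subset\RR^n$ be bounded convex domains, and let $\varrho$ and $\varrho^*$ be measurable functions on $U$ and $U^*$, bounded between positive constants. Let $u$ be a convex function whose gradient pushes $\varrho\,dx$ forward to $\varrho^*dy$.
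\begin{enumerate}
\item {\rm(Caffarelli \cite{Caf92})} We have $u\in C^{1,\delta}(\ov U)$ for some $\delta\in(0,1)$.
\item {\rm(Collins--Tong \cite[Theorem 1.2]{CT})} If $\varrho\in C^a(\ov U)$, $\varrho^*\in C^a(\ov{U^*})$, and both boundaries are of class $C^{1,b}$, where $a,b\in(0,1)$, then $u\in C^{2,\min\{a,b\}}(\ov U)$.
\end{enumerate}
\end{thm}

For $C^{1,1}$ domains, part (2) is due to Chen, Liu and Wang \cite{CLW}. The weaker hypothesis matters here, since part (1) only makes our free boundaries $C^{1,\delta}$.

\begin{prop}\label{prop-reg}
Let $f\in C^\alpha(\ov\BB\times\SS^n)$ be positive, and let $P$ be a weak solution. Then $\S\coloneqq\ov{\S_P}$ is a strictly convex capillary hypersurface of class $C^{2,\alpha}$, with $\wh\S=P$, and it solves \eqref{problem}. If $f$ is smooth, then so is $\S$.
\end{prop}

\begin{proof}
\noindent\textit{Step 1. A graph over a convex domain.}
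By Lemma \ref{lem-structure}, $\O_P$ is nonempty, so it contains $-x_P/s(P)$. Choose $z\in\mathrm{int}\,P$ so close to $x_P$ that $-z/|z|\in\O_P$, and rotate so that $z/|z|$ is the last coordinate vector. If $P$ contains the ball of radius $r$ about $z$, then
\begin{equation*}
|z|\,\xi_{n+1}+r\leq h_P(\xi)\leq0\qquad\text{for }\xi\in\ov{\O_P}.
\end{equation*}
So $\ov{\O_P}$ lies in the open lower hemisphere, which we parametrize by $\xi(y)\coloneqq(y,-1)/\sqrt{1+|y|^2}$, $y\in\RR^n$. With $v(y)\coloneqq h_P(y,-1)$, the set $\O_P$ corresponds to the bounded convex domain
\begin{equation}\label{Ustar}
U^*\coloneqq\left\{y\in\RR^n:v(y)+c\sqrt{1+|y|^2}<0\right\},
\end{equation}
which contains the origin. The set $\wt P$ in \eqref{structure} is the epigraph of the convex Lipschitz function
\begin{equation*}
u(x)\coloneqq\sup_{y\in U^*}\big(\<x,y\>-v(y)\big),\qquad x\in\RR^n,
\end{equation*}
and the Legendre transform of $u$ equals $v$ on $\ov{U^*}$. We have $u\geq-v(0)>0$, so $u^2$ is convex. Therefore
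\begin{equation}\label{U}
U\coloneqq\left\{x\in\RR^n:|x|^2+u(x)^2<1\right\}
\end{equation}
is a bounded convex domain. By \eqref{structure}, $\S_P$ is the graph of $u$ over $U$, with normal $\nu=\xi(Du)$.

\medskip
\noindent\textit{Step 2. The transport equation.}
Since $S_P$ is absolutely continuous, almost every point $X\in\S_P$ satisfies $X=X_P(\nu(X))$. We may thus divide the identity $S_P=m_P\s|_{\O_P}$ by $g\circ X_P$. It follows that $\nu$ pushes the area measure of $\S_P$ forward to $f(X_P(\xi),\xi)^{-1}\s|_{\O_P}$. Now $d\mathcal H^n=\sqrt{1+|Du|^2}\,dx$ and $d\s=(1+|y|^2)^{-(n+1)/2}dy$. Hence $Du$ pushes Lebesgue measure on $U$ forward to $\varrho^*dy$ on $U^*$, where
\begin{equation}\label{density}
\varrho^*(y)\coloneqq\frac{(1+|y|^2)^{-\frac{n+2}2}}{f(X_P(\xi(y)),\xi(y))},\qquad
X_P(\xi(y))=\big(Dv(y),\<y,Dv(y)\>-v(y)\big).
\end{equation}
By duality, $Dv(Du(x))=x$ for almost every $x\in U$, and $Dv$ pushes $\varrho^*dy$ back to Lebesgue measure on $U$. Theorem \ref{thm-OT}(1) gives $u\in C^{1,\delta}(\ov U)$ and $v\in C^{1,\delta}(\ov{U^*})$. Consequently $Du:\ov U\to\ov{U^*}$ is a homeomorphism with inverse $Dv$, and it maps $\p U$ onto $\p U^*$. By \eqref{Ustar} and \eqref{U}, this means that
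\begin{equation*}
|X|=1,\qquad\<X,\nu\>=h_P(\nu)=-c\qquad\text{on }\p\S.
\end{equation*}

\medskip
\noindent\textit{Step 3. Regularity up to the free boundary.}
The defining functions in \eqref{Ustar} and \eqref{U} are convex, and they do not attain their minima on the boundaries. So their gradients do not vanish there. They are $C^{1,\delta}$ on the closed domains. After extending them in this class, the implicit function theorem shows that $\p U$ and $\p U^*$ are $C^{1,\delta}$. Also $\varrho^*\in C^{\alpha\delta}(\ov{U^*})$ by \eqref{density}. Theorem \ref{thm-OT}(2) now yields $u\in C^{2,\alpha\delta}(\ov U)$ and $v\in C^{2,\alpha\delta}(\ov{U^*})$.

Returning to \eqref{Ustar}, \eqref{U} and \eqref{density}, we find that both boundaries are $C^2$ and that $\varrho^*\in C^\alpha(\ov{U^*})$. A second application of Theorem \ref{thm-OT}(2) gives $u\in C^{2,\alpha}(\ov U)$, and then $\p U\in C^{2,\alpha}$. The transport condition becomes
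\begin{equation*}
\det D^2u=(1+|Du|^2)^{\frac{n+2}2}f(X,\nu)\qquad\text{on }\ov U.
\end{equation*}
This says that $K=f(X,\nu)$. Since $u$ is convex, it also shows that $D^2u>0$ on $\ov U$.

Finally, let $f$ be smooth. As $\sin\theta\neq0$, the hypersurface is transversal to $\p\BB$. Near a point of $\p\S$ we can therefore choose smooth ambient coordinates in which $\p\BB$ is a coordinate hyperplane and $\S$ is a graph over a half-ball. In these coordinates, \eqref{problem} is a smooth equation which is uniformly elliptic along the solution. Its boundary condition is smooth and oblique, because the principal part of its linearization is a nonzero multiple of the conormal derivative. Tangential difference quotients and the linear Schauder estimates \cite[Chapter 6]{GT} give $C^{3,\alpha}$ regularity, and iteration gives smoothness.
\end{proof}

\section{The critical initial bodies}\label{sec:critical}

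We now construct weak solutions for data of the form \eqref{product}. Put $g\coloneqq f_1$ and $w\coloneqq1/f_2$, and extend $w$ to a positive continuous bounded function on $\SS^n\times\RR$. Then $m_P(\xi)=w(\xi,h_P(\xi))$.

\subsection{A monotone map}

Consider the continuous functional $\J\coloneqq V+G$ on $\K$, where
\begin{equation*}
G(P)\coloneqq\int_{\SS^n}\Psi(\xi,h_P(\xi))\,d\s,\qquad
\Psi(\xi,a)\coloneqq\int_{\min\{a,-c\}}^{-c}w(\xi,\tau)\,d\tau.
\end{equation*}
Note that $G(P)>0$ if and only if $\O_P\neq\emptyset$. Up to sign, $\J$ plays the role of the functional in \cite[Section 2.1]{MW}. The integrand of $G$ vanishes on the edge of the Gauss image, which allows that edge to move freely.

\begin{lem}\label{lem-increase}
If $P\in\K_0$ and $\D(P,\psi)>0$, then there are a neighborhood $\mathcal O$ of $P$ and $t_0>0$ such that $\J(Q[t\psi])>\J(Q)$ for all $Q\in\mathcal O$ and $0<t\leq t_0$.
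\end{lem}

\begin{proof}
Let $P_j\to P$ and $t_j\to0^+$. Since $\Psi$ is nonincreasing in $a$, \eqref{wulff} gives
\begin{equation*}
\frac{G(P_j[t_j\psi])-G(P_j)}{t_j}\geq\int_{\SS^n}\frac{\Psi(\xi,h_{P_j}+t_j\psi)-\Psi(\xi,h_{P_j})}{t_j}\,d\s.
\end{equation*}
The integrands are uniformly bounded. They converge to $-\psi m_P$ on $\O_P$ and to zero on $\{h_P>-c\}$, and their lower limit on $Z_P$ is at least $-\psi^+m_P$. Together with \eqref{var-vol}, this yields
\begin{equation*}
\liminf_{j\to\infty}\frac{\J(P_j[t_j\psi])-\J(P_j)}{t_j}\geq\D(P,\psi)>0.
\end{equation*}
Since the sequences were arbitrary, the lemma follows.
\end{proof}

Our initial bodies are the flat caps
\begin{equation*}
\Gamma(p,t)\coloneqq\{x\in\ov\BB:\<x,p\>\geq t\},\qquad(p,t)\in\SS^n\times[-\tfrac12,1].
\end{equation*}
For $t<1$ they have positive volume, and $\Gamma(p,1)=\{p\}$ satisfies $G>0$. Hence $\beta\coloneqq\min\J\circ\Gamma$ is positive. By Lemma \ref{lem-collapse} and the compactness of $\K$, there is $\varepsilon\in(0,\beta/2)$ with the following property:
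\begin{equation}\label{small}
\text{\eqref{lower} fails for every $P\in\K_0$ with }V(P)\leq\varepsilon\text{ and }G(P)\geq\beta/2.
\end{equation}
Inside the compact set $\X\coloneqq\{P\in\K:\J(P)\geq\beta\}$, we single out the small and the large bodies,
\begin{equation*}
\A_-\coloneqq\{P\in\X:V(P)<\varepsilon\},\qquad\A_+\coloneqq\{P\in\X:0\in\mathrm{int}\,P\}.
\end{equation*}
These sets are open in $\X$. They are disjoint, since $G=0$, and hence $V\geq\beta$, on $\A_+$. Their complement $\N\coloneqq\X\setminus(\A_-\cup\A_+)$ is a compact subset of $\K_0\setminus\{\ov\BB\}$. Let $\mathcal Z$ be the set of weak solutions in $\N$.

\begin{prop}\label{prop-map}
For every $\delta>0$ there is a continuous map $T:\X\to\X$ such that
\begin{enumerate}
\item $d_H(TP,P)\leq\delta$ for all $P\in\X$;
\item $\J(TP)\geq\J(P)$ for all $P\in\X$, with strict inequality for $P\in\N\setminus\mathcal Z$;
\item $T(\A_-)\subset\A_-$ and $T(\A_+)\subset\A_+$.
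\end{enumerate}
\end{prop}

\begin{proof}
Let $P\in\N\setminus\mathcal Z$. By Lemma \ref{lem-direction}, there is $\psi$ with $\D(P,\psi)>0$. In two mutually exclusive cases we can prescribe its sign. If $V(P)=\varepsilon$, then $G(P)\geq\beta/2$, and by \eqref{small} we may take $\psi\leq0$. If $0\in P$, then $\O_P=\emptyset$, so \eqref{upper} fails by Lemma \ref{lem-structure}, and we may take $\psi\geq0$.

Choose an open neighborhood $\mathcal O\subset\X$ of $P$ as in Lemma \ref{lem-increase}, with closure contained in $\K_0$. We also require that $\mathcal O\cap\A_-=\emptyset$ unless $V(P)=\varepsilon$, and that $\mathcal O\cap\A_+=\emptyset$ unless $0\in P$. Countably many of these neighborhoods $\mathcal O_1,\mathcal O_2,\dots$, with associated functions $\psi_1,\psi_2,\dots$, cover $\N\setminus\mathcal Z$. Let $\tau_j\geq0$ be a continuous function on $\X$ which is positive exactly on $\mathcal O_j$. Define
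\begin{equation*}
T_jQ\coloneqq Q[\tau_j(Q)\psi_j]\quad\text{for }Q\in\mathcal O_j,\qquad T_jQ\coloneqq Q\quad\text{for }Q\in\X\setminus\mathcal O_j.
\end{equation*}
After multiplying $\tau_j$ by a small constant, $T_j$ is a continuous map of $\X$ into itself, $d_H(T_jQ,Q)\leq2^{-j}\delta$, and $\J\circ T_j>\J$ on $\mathcal O_j$. By \eqref{wulff} and the choice of signs,
\begin{equation}\label{nested}
T_jQ\subset Q\quad\text{for }Q\in\A_-,\qquad T_jQ\supset Q\quad\text{for }Q\in\A_+.
\end{equation}

The compositions $T_j\circ\cdots\circ T_1$ converge uniformly to a continuous map $T$, which satisfies (1) and $\J\circ T\geq\J$. By \eqref{nested}, $TP\subset P$ on $\A_-$ and $TP\supset P$ on $\A_+$, which gives (3). If $P\in\N\setminus\mathcal Z$, let $j$ be the first index with $P\in\mathcal O_j$. Then $T_1,\dots,T_{j-1}$ fix $P$, so $\J(TP)\geq\J(T_jP)>\J(P)$.
\end{proof}

\subsection{Existence of two solutions}

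\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
By Proposition \ref{prop-reg}, it suffices to show that $\mathcal Z$ has at least two elements. The centroid of a body $P\in\N$ is an interior point of $P$, so it is not the origin. Its direction defines a continuous map $\zeta:\N\to\SS^n$. Choose $\delta>0$ such that $\zeta(P)\neq-\zeta(Q)$ whenever $P,Q\in\N$ and $d_H(P,Q)\leq\delta$. Let $T$ be the corresponding map from Proposition \ref{prop-map}.

\medskip
\noindent\textit{Step 1. Trapped orbits.}
The set
\begin{equation*}
\mathcal T\coloneqq\{P\in\X:T^kP\in\N\text{ for all }k\geq0\}
\end{equation*}
is compact, and $T(\mathcal T)\subset\mathcal T$. Let $P\in\mathcal T$, and let $Q$ be a limit point of the sequence $T^kP$. Then $Q\in\mathcal T$, and monotonicity gives
\begin{equation}\label{omega}
\J(TQ)=\J(Q)=\lim_{k\to\infty}\J(T^kP)\geq\J(P).
\end{equation}
By Proposition \ref{prop-map}(2), $Q\in\mathcal Z$.

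Let $Y_\pm$ be the set of $(p,t)\in\SS^n\times[-\frac12,1]$ such that $T^k\Gamma(p,t)\in\A_\pm$ for some $k\geq0$. These sets are open, and they are disjoint by Proposition \ref{prop-map}(3). Moreover,
\begin{equation*}
\SS^n\times\{-\tfrac12\}\subset Y_+,\qquad\SS^n\times\{1\}\subset Y_-.
\end{equation*}
The complement $Y$ of $Y_+\cup Y_-$ is compact, and $\Gamma(Y)\subset\mathcal T$. By connectedness, $Y$ meets every segment $\{p\}\times[-\frac12,1]$. In view of \eqref{omega}, for every $p\in\SS^n$ there is therefore a weak solution $Q\in\mathcal Z$ with
\begin{equation}\label{level}
\J(Q)\geq\min_{-1/2\leq t\leq1}\J(\Gamma(p,t)).
\end{equation}

\medskip
\noindent\textit{Step 2. The second solution.}
Suppose that $\mathcal Z=\{P_*\}$. By Step 1, the continuous functions $\J\circ T^k$ increase on $\mathcal T$ to the constant $\J(P_*)$. By Dini's theorem, the convergence is uniform. Let $k_i\to\infty$ and $P_i\in\mathcal T$, and let $Q$ be a limit point of $T^{k_i}P_i$. Then $Q\in\mathcal T$ and $\J(Q)=\J(P_*)\geq\J(TQ)$, so $Q=P_*$. This shows that $T^k\to P_*$ uniformly on $\mathcal T$.

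Consider the maps $\zeta_k\coloneqq\zeta\circ T^k\circ\Gamma:Y\to\SS^n$. By the choice of $\delta$, consecutive maps are nowhere antipodal, so they are all homotopic. For large $k$, the map $\zeta_k$ is not surjective and hence is null-homotopic. On the other hand, $\zeta_0$ is the restriction to $Y$ of the projection $(p,t)\mapsto p$.

By Borsuk's homotopy extension theorem, $\zeta_0$ extends to a null-homotopic map $\Pi:\SS^n\times[-\frac12,1]\to\SS^n$. Define a map on this cylinder to be the projection on $Y_+\cup Y$, and $\Pi$ on $Y_-\cup Y$. The two sets are closed and the definitions agree on $Y$, so this map is continuous. It is a homotopy from the identity of $\SS^n$ to the null-homotopic map $\Pi(\cdot,1)$, which is impossible.
\end{proof}

\subsection{Prescribed measures}

\begin{proof}[\textbf{Proof of Theorem \ref{measure}}]
Take $g=1$, and choose measures $\mu_j$ with positive smooth densities that converge weakly to $\mu$. The corresponding functionals are
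\begin{equation*}
\J_j(P)=\Vol(P)+\int_{\SS^n}(h_P+c)^-\,d\mu_j.
\end{equation*}
The support functions of the sets in $\K$ form a compact subset of $C(\SS^n)$. Hence $\J_j$ converges uniformly on $\K$ to the same expression with $\mu$ in place of $\mu_j$. Choose $p$ with $-p\in\mathrm{supp}\,\mu$. The limit functional is positive on $\Gamma(p,t)$ for all $t\in[-\frac12,1]$. By \eqref{level}, there are $\beta_0>0$ and, for large $j$, bodies $P_j\in\K_0$ with
\begin{equation*}
S_{P_j}=\mu_j|_{\O_{P_j}},\qquad\J_j(P_j)\geq\beta_0,\qquad0\notin P_j.
\end{equation*}
Using \eqref{div}, we obtain
\begin{equation*}
\beta_0\leq\Vol(P_j)-\int_{\S_{P_j}}h_{P_j}(\nu)\,d\mathcal H^n\leq|W_{P_j}|.
\end{equation*}
Pass to a subsequence with $P_j\to P$. Then $|P\cap\p\BB|\geq\beta_0$, so $P$ is not contained in a hyperplane. Also $0\notin\mathrm{int}\,P$, so $P\neq\ov\BB$.

Let $\phi\geq0$ be continuous with compact support in $\{h_P<1\}$. On this open set, $S_P$ coincides with the full surface area measure of $P$. By weak continuity,
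\begin{equation*}
\int\phi\,dS_P=\lim_{j\to\infty}\int_{\O_{P_j}}\phi\,d\mu_j\leq\int\phi\,d\mu.
\end{equation*}
Equality holds if $\mathrm{supp}\,\phi\subset\O_P$, and the limit is zero if $h_P>-c$ on $\mathrm{supp}\,\phi$. Since $S_P$ is concentrated on $\{h_P<1\}$, the theorem follows.
\end{proof}

\section{General prescribed functions}\label{sec:general}

In this section $g=1$, and $f$ need not have the form \eqref{product}. There is no functional, but the expression $\D$ still tells us in which direction to move a body. We first use it to produce a solution when $n$ is even, and then exhibit the obstruction when $n$ is odd.

\subsection{Even dimensions}

\begin{proof}[\textbf{Proof of Theorem \ref{parity}(1)}]
By Proposition \ref{prop-reg}, it is enough to find a weak solution. In Steps 1--3 we assume that $c>0$ and, arguing by contradiction, that there is no weak solution.

\medskip
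\noindent\textit{Step 1. Small and large bodies.}
If $s(P)=s_1\in(c,1)$, then $P\subset\Gamma(x_P/s_1,s_1)$, so the diameter of $P$ is at most $d\coloneqq2(1-s_1^2)^{1/2}$. Thus $|\p P|\leq Cd^n$, while $\O_P$ contains $\{\xi:\<x_P,\xi\><-c-d\}$. We can therefore fix $s_1$ so close to $1$ that
\begin{equation}\label{end1}
\text{\eqref{lower} fails for every $P\in\K_0$ with }s(P)=s_1.
\end{equation}

Put $\tau\coloneqq(1-s_1)/2$. For $P\in\K$ with $c<s(P)\leq s_1$, let $B_P\subset\ov\BB$ be the closed ball with center $(1+\tau)x_P$ and radius $\tau c$. For $\xi\in\O_P\cup Z_P$ we have $\<x_P,\xi\>\leq h_P(\xi)\leq-c$, and hence
\begin{equation}\label{ball}
h_{B_P}(\xi)=\<x_P,\xi\>+\tau\big(\<x_P,\xi\>+c\big)\leq h_P(\xi).
\end{equation}
Suppose that such a body lies in $\K_0$ and satisfies \eqref{upper}. By \eqref{structure} and \eqref{ball}, it contains $B_P$. Since $P\subset\{x:\<x,x_P\>>0\}$, every line with direction $x_P$ that meets $\mathrm{int}\,P$ enters $P$ through $\S_P$. Consequently $|\S_P|\geq C^{-1}(\tau c)^n$. On the other hand, $\O_P\subset\{\xi:\<x_P,\xi\><-c\}$, and the area of this cap tends to zero as $s(P)\to c$. We can therefore fix $s_0\in(c,s_1)$ such that
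\begin{equation}\label{end0}
\text{\eqref{upper} fails for every $P\in\K_0$ with }s(P)=s_0.
\end{equation}

\medskip
\noindent\textit{Step 2. A map without fixed points.}
Let $\mathcal M\coloneqq\{P\in\K:s_0\leq s(P)\leq s_1\}$. For $P\in\mathcal M$, let $P'$ be the convex hull of $P\cup B_P$. The map $P\mapsto P'$ is continuous, and its image $\mathcal M'$ is a compact subset of $\K_0$. By \eqref{ball},
\begin{equation}\label{same}
\O_{P'}=\O_P,\qquad h_{P'}=h_P\ \text{ on }\O_P,\qquad x_{P'}=x_P.
\end{equation}

For each $Q\in\mathcal M'$, Lemma \ref{lem-direction} provides $\psi$ with $\D(Q,\psi)>0$. By \eqref{end0} and \eqref{end1}, we may take $\psi\geq0$ if $s(Q)=s_0$, and $\psi\leq0$ if $s(Q)=s_1$. By \eqref{lsc}, the inequality $\D(\cdot,\psi)>0$ persists in a neighborhood of $Q$. We choose this neighborhood disjoint from $\{s=s_i\}$ unless $s(Q)=s_i$. Since $\D$ is concave in $\psi$, a partition of unity gives a continuous map $Q\mapsto\psi_Q$ from $\mathcal M'$ to $C(\SS^n)$ with
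\begin{equation*}
\D(Q,\psi_Q)>0,\qquad\psi_Q\geq0\ \text{ if }s(Q)=s_0,\qquad\psi_Q\leq0\ \text{ if }s(Q)=s_1.
\end{equation*}
For small $t>0$, define the continuous map $T_t:\mathcal M\to\K_0$ by $T_tP\coloneqq P'[t\psi_{P'}]$. By \eqref{wulff},
\begin{equation}\label{exit}
s(T_tP)\leq s_0\ \text{ if }s(P)=s_0,\qquad s(T_tP)\geq s_1\ \text{ if }s(P)=s_1.
\end{equation}

We claim that $T_t$ has no fixed point when $t$ is small. Otherwise there are $t_j\to0^+$ and $P_j\to P$ in $\mathcal M$ with $T_{t_j}P_j=P_j$. Write $\psi_j\coloneqq\psi_{P_j'}$ and $\psi\coloneqq\psi_{P'}$. By \eqref{same} and \eqref{wulff},
\begin{equation*}
h_{P_j'}=h_{P_j}\leq h_{P_j'}+t_j\psi_j\qquad\text{on }\O_{P_j}.
\end{equation*}
So $\psi_j\geq0$ on $\O_{P_j}$, and in the limit $\psi\geq0$ on $\ov{\O_P}=\O_{P'}\cup Z_{P'}$. It follows that $\D_0(P',\psi)\geq\D(P',\psi)>0$. Now \eqref{var-vol} gives
\begin{equation*}
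\Vol(P_j)=\Vol(P_j'[t_j\psi_j])>\Vol(P_j')
\end{equation*}
for large $j$. This contradicts $P_j\subset P_j'$ and proves the claim.

\medskip
\noindent\textit{Step 3. The Lefschetz number.}
Let $A\coloneqq\{x\in\RR^{n+1}:s_0\leq|x|\leq s_1\}$. Through support functions, $\K$ is a compact convex subset of $C(\SS^n)$. Hence $A\times\K$ is a compact absolute neighborhood retract with the homotopy type of $\SS^n$. Its Euler characteristic is $2$, because $n$ is even. By the Lefschetz theorem \cite{GD}, every self-map of $A\times\K$ that is homotopic to the identity has a fixed point.

For $(x,L)\in A\times\K$, let $R(x,L)$ be the convex hull of $x$ and the image of $L$ under the nearest point projection onto $\Gamma(x/|x|,|x|)$. The map $R$ is continuous with values in $\mathcal M$. The point of $R(x,L)$ nearest to the origin is $x$, and $R(x_L,L)=L$ for $L\in\mathcal M$.

Fix a small $t>0$. Given $(x,L)$, put $P\coloneqq R(x,L)$ and $\wt x\coloneqq x_{T_tP}$, and let $r$ be the point of $[s_0,s_1]$ nearest to $2|x|-|\wt x|$. Define
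\begin{equation*}
\Phi(x,L)\coloneqq\left(r\,\frac{\wt x}{|\wt x|},\ T_tP\right)\in A\times\K.
\end{equation*}
As $t\to0$, we have $\wt x\to x$ uniformly. Since $\K$ is convex, $\Phi$ is thus homotopic to the identity, and it has a fixed point $(x,L)$.

At this point $r=|x|$. If $s_0<|x|<s_1$, then $|\wt x|=|x|$. If $|x|=s_0$, then $r=s_0$ forces $|\wt x|\geq s_0$, while \eqref{exit} gives $|\wt x|\leq s_0$. The case $|x|=s_1$ is symmetric. Hence $\wt x=x$ and $L=T_tP$, so that $P=R(x_L,L)=L=T_tP$. This contradicts Step 2, and a weak solution exists for every $c\in(0,1)$.

\medskip
\noindent\textit{Step 4. The right angle.}
Let $P_j$ be weak solutions for constants $c_j\to0^+$, and assume that $P_j\to P$. We claim that $P\in\K_0$. If $s(P)>0$, this follows from Lemma \ref{lem-collapse}.

Suppose then that $s(P_j)\to0$. Write $\O_j$ for the set $\{h_{P_j}<-c_j\}$, and put $p_j\coloneqq x_{P_j}/s(P_j)$. On the convex body $\{r\xi:\xi\in\ov{\O_j},\ 0\leq r\leq1\}$, the linear function $\<\cdot,-p_j\>$ has minimum $0$ and maximum $1$. Its value at the centroid is therefore at least $1/(n+2)$. In polar coordinates, this reads
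\begin{equation*}
\s(\O_j)\leq(n+1)\int_{\O_j}\<\xi,-p_j\>\,d\s.
\end{equation*}
The integrand is nonnegative, and $S_{P_j}$ is comparable to $\s|_{\O_j}$. Together with the second identity in \eqref{div}, we get
\begin{equation*}
|\S_{P_j}|\leq C\int_{\S_{P_j}}\<\nu,-p_j\>\,d\mathcal H^n\leq C|W_{P_j}|.
\end{equation*}
The first identity in \eqref{div} now gives, for large $j$,
\begin{equation*}
(n+1)\Vol(P_j)\geq|W_{P_j}|-s(P_j)\,|\S_{P_j}|\geq\tfrac12|W_{P_j}|\geq C^{-1}|\p P_j|.
\end{equation*}
By the isoperimetric inequality, $\Vol(P_j)$ has a positive lower bound. This proves the claim.

Since $0\notin P_j$, we have $P\neq\ov\BB$. By Lemma \ref{lem-direction}(3) and \eqref{lsc}, $\D(P,\psi)\leq0$ for all $\psi$, where now $c=0$. By Lemma \ref{lem-direction}(1) and (2), $P$ is a weak solution.
\end{proof}

\subsection{Odd dimensions}

\begin{proof}[\textbf{Proof of Theorem \ref{parity}(2)}]
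Let $\S$ be any strictly convex capillary hypersurface in $\ov\BB$. The vector field $x\mapsto\mathsf Jx$ is divergence free and tangent to $\p\BB$. The divergence theorem on $\wh\S$ gives
\begin{equation}\label{KW1}
\int_\S\<\mathsf JX,\nu\>\,d\mathcal H^n=0.
\end{equation}
The Gauss map is a diffeomorphism from $\S$ onto a closed domain $\ov\O\subset\SS^n$. On this domain $X=\n h+h\xi$, and $h+c=0$ on $\p\O$. Since $\xi\mapsto\mathsf J\xi$ is a divergence free vector field on $\SS^n$,
\begin{equation}\label{KW2}
\int_\S K\<\mathsf JX,\nu\>\,d\mathcal H^n=-\int_\O\<\n h,\mathsf J\xi\>\,d\s=-\int_\O\mathrm{div}\big((h+c)\mathsf J\xi\big)\,d\s=0.
\end{equation}

If $K=1+\varepsilon\<\mathsf JX,\nu\>$, then \eqref{KW1} and \eqref{KW2} imply $\int_\S\<\mathsf JX,\nu\>^2\,d\mathcal H^n=0$. So $\mathsf JX$ is tangent to $\S$. Being tangent to $\p\BB$, it is also tangent to $\p\S$. The rotations $e^{t\mathsf J}$ therefore preserve $\S$ and its normal field. Take $X\in\p\S$ with normal $\nu$. With $t=\pi$, we see that $-X$ lies on $\p\S$ and has normal $-\nu$. The width of $\wh\S$ in the direction $\nu$ is thus $2\<X,\nu\>=-2\cos\theta\leq0$, which is impossible.
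\end{proof}

\end{document}
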